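\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\oh}{\mathcal O}
\newcommand{\cm}{\mathcal M}
\newcommand{\ch}{\mathcal H}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title{The Monodromy of Multitangent Hyperplanes of Canonical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general canonical curve of genus $g$ has finitely many hyperplanes meeting it in $g-1$ points with prescribed multiplicities; their number is given by the formula of de Jonqui\`eres. We find the monodromy group of these hyperplanes for every genus and every choice of multiplicities (Theorem \ref{main}). It is the full symmetric group, with the single exception of the odd theta characteristics, where it is Jordan's symplectic group. (The case of Weierstrass points is a theorem of D.~Eisenbud and J.~Harris.) Equivalently, we find the Galois group of every projectivized stratum of holomorphic differentials that is a generically finite cover of $\cm_g$.
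\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

Let $X\subset\proj^{g-1}$ be a general canonical curve, and let $\mu=(m_1,\dots,m_{g-1})$ be a partition of $2g-2$ into $g-1$ parts. Finitely many hyperplanes cut out on $X$ a divisor of the form $\sum m_ix_i$, and they are permuted as $X$ moves. In this paper we show that every permutation occurs, unless all the $m_i$ equal 2 (Theorem \ref{main}). Thus among these problems, one for each partition of $g-1$, the odd theta characteristics are the only one whose solutions carry a monodromy-invariant structure.

The question goes back to C.~Jordan ([J]), who treated the 28 bitangents of a plane quartic and more generally $\mu=(2,\dots,2)$, where the group is $\Sp_{2g}(\mathbb F_2)$. J.~Harris revived the subject in [H], and showed among other things that the 24 flexes of a quartic have symmetric monodromy. The flexes are the first instance of $\mu=(g,1,\dots,1)$, the Weierstrass points. These were studied in genus 4 by G.~Canuto ([Ca]), and D.~Eisenbud and Harris proved by limit linear series that their group is symmetric in every genus ([EH]). As far as we know, the group has not been determined for any other $\mu$. The dimensions of spaces of de Jonqui\`eres divisors have been studied by M.~Ungureanu ([U]) and G.~Farkas ([F]), and the maps from strata of differentials to $\cm_g$ by Q.~Gendron ([G]).

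Our approach does not use singular curves. We list the divisors in $\cm_g$ along which solutions come together, and compute the local monodromy around them. The main point is a dimension count, which shows that two different hyperplanes rarely degenerate along the same divisor.

\subsection{Background}
\label{background}
The ground field is $\C$, and $g\ge3$. Moduli spaces are regarded as orbifolds, so local statements refer to Kuranishi spaces, and $\pi_1(\cm_g)$ is the mapping class group $\Mod_g$. Let $\E$ be the Hodge bundle. For a partition $\nu$ of $2g-2$ with $s$ parts, let $\ch(\nu)\subset\proj\E$ be the stratum of pairs $(X,\dv\om)$ for which $\om$ has zeros of orders $\nu$. It is smooth of dimension $2g-2+s$.

Throughout, $\mu=(m_1,\dots,m_n)$ has $n=g-1$ parts, of which $n_m$ are equal to $m$, and $|\Aut\mu|=\prod n_m!$. Exponents in a partition indicate repeated parts. The map $\ch(\mu)\to\cm_g$ is a finite covering over a dense open set $U$, and we let $G_\mu$ be its monodromy group. This is also the Galois group of the problem for the generic curve ([H]). By the formula of de Jonqui\`eres ([ACGH] Section VIII.5), the number of sheets is
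\begin{equation}
\label{dj}
N_\mu=\frac{g!\,m_1\cdots m_n}{|\Aut\mu|}\sum_{j=0}^n\frac{(-1)^j}{j+1}\,e_{n-j}(m_1,\dots,m_n),
\end{equation}
where $e_k$ is the elementary symmetric function. Our result is:

\begin{tm}
\label{main}
If $\mu\ne(2^{g-1})$, then $G_\mu$ is the symmetric group on $N_\mu$ letters.
\end{tm}

For $g=3$ this is Harris's theorem on flexes. From now on we assume that $g\ge4$ and $\mu\neq(2^{g-1})$. Since the average part is 2, some part is 1 and some part is at least 3. We will use the following three facts.

\begin{enumerate}
\item[{\bf F1.}] (M.~Kontsevich and A.~Zorich, [KZ] Theorem 1.) Suppose $\nu\ne(g-1,g-1)$ has at least two parts. If $\nu$ has an odd part, then $\ch(\nu)$ is connected. Otherwise it has two components, {\em odd} and {\em even}, according to the parity of $h^0(\frac12\dv\om)$. The stratum $\ch(3,3)$ has two components, one of which consists of hyperelliptic curves.
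\item[{\bf F2.}] (E.~Bullock, [B].) There are pointed curves $(X^-,x^-)$ and $(X^+,x^+)$ of genus $g$ on which $(2g-2)x^\pm$ is canonical, with Weierstrass gaps $\{1,\dots,g-1,2g-1\}$ and $\{1,\dots,g-2,g,2g-1\}$ respectively.
\item[{\bf F3.}] (S.~Humphries, [Hu].) The group $\Mod_g$ is generated by the Dehn twists about a chain of curves $c_1,\dots,c_{2g}$ and one further curve $c_0$, which meets $c_4$ once and misses the others. The curves $c_0$, $c_1$, $c_3$ bound a pair of pants.
\end{enumerate}

We need to let the points $x_i$ collide. Let $Z$ be the moduli space of curves $X$ with effective divisors $D_m$ of degree $n_m$ such that $\sum mD_m$ is canonical. Formally, $Z$ is the preimage of $\proj\E$ under the map $(D_m)\mapsto\sum mD_m$ of relative symmetric products. We think of a point of $Z$ as a differential $\om$, up to scale, with the parts of $\mu$ distributed among its zeros. The projection
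$$
\pi:Z\to\cm_g
$$
is proper. We will see that $Z$ is smooth and irreducible (Proposition \ref{smooth}), and confirm that $\pi$ is generically finite (Proposition \ref{multI}(a)).

A {\em branch component} is a prime divisor $R\subset Z$ which maps onto a divisor of $\cm_g$, with ramification index $e(R)\ge2$. Over a general point $X$ of a prime divisor $B\subset\cm_g$ the map $\pi$ is finite, and each point of the fiber at which $\pi$ is ramified is a general point of a branch component $R$. The {\em local monodromy} around $B$ has one cycle of length $e(R)$ for each such point, and fixes the remaining sheets.

The plan is as follows. After a dimension count (Section \ref{dimension}), we determine which ramified points can lie over the same curve (Section \ref{identify}), and then compute the indices $e(R)$ (Sections \ref{secI} and \ref{secII}). In particular $G_\mu$ contains a transposition. In Section \ref{group} we show that no local monodromy moves an orbit of the subgroup generated by transpositions. These orbits therefore define an unramified cover of $\cm_g$, and F3 shows that it is trivial.

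\subsection{Examples}
The first new case is $g=4$, $\mu=(3,2,1)$: there are 324 planes which osculate a general canonical sextic at one point and are tangent to it at another. The local monodromies turn out to be the following.
\begin{enumerate}
\item The parts 3 and 2 collide. This gives a transposition.
\item The parts 2 and 1 collide. The limit has two triple zeros, either of which can split again, so we get a product of two transpositions.
\item The parts 3 and 1 collide, and the limit is $4x+2y$. If the theta characteristic $2x+y$ is odd, we get a transposition. If it is even, the curve lies on a quadric cone, and each of the 12 tangent rulings contributes a 3-cycle.
\item Two planes come together while the points of contact stay distinct. This gives a transposition.
\end{enumerate}
The work lies in proving that (1) and (4) involve only one pair of planes, and that (2) and (3) do not make the group imprimitive.

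Table \ref{small} lists all cases of genus at most 5.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
$g$ & $\mu$ & $N_\mu$ & $G_\mu$ & Earlier work\\
\hline\hline
3 & $(2,2)$ & 28 & $\Sp_6(\mathbb F_2)$ & [J], [H]\\
 & $(3,1)$ & 24 & $S_{24}$ & [H]\\
\hline
4 & $(2,2,2)$ & 120 & $\Sp_8(\mathbb F_2)$ & [J]\\
 & $(3,2,1)$ & 324 & $S_{324}$ & \\
 & $(4,1,1)$ & 60 & $S_{60}$ & [Ca], [EH]\\
\hline
5 & $(2,2,2,2)$ & 496 & $\Sp_{10}(\mathbb F_2)$ & [J]\\
 & $(3,2,2,1)$ & 2784 & $S_{2784}$ & \\
 & $(3,3,1,1)$ & 684 & $S_{684}$ & \\
 & $(4,2,1,1)$ & 1056 & $S_{1056}$ & \\
 & $(5,1,1,1)$ & 120 & $S_{120}$ & [EH]\\
\hline
\end{tabular}
\medskip
\caption{Multitangent hyperplanes in low genus}
\label{small}
\end{table}

\section{Dimension counts}
\label{dimension}

Everything we prove about coincidences of ramified points comes from the following statement.

\begin{tm}
\label{count}
Let $X$ be a general point of a prime divisor $B\subset\cm_g$. Suppose $\om_1$, $\om_2$ are linearly independent holomorphic differentials on $X$, and $f_1$, $f_2$ are nonconstant meromorphic functions, such that $f_1\om_1$ and $f_2\om_2$ are holomorphic and
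\begin{equation}
\label{relation}
\om_1\,df_1=\om_2\,df_2.
\end{equation}
\begin{enumerate}
\item[(a)] We have $\C(f_1,f_2)=\C(t)$ for some function $t$. The space $V=H^0(K)\cap\C(t)\om_1$ contains $\om_2$ and has a basis $\om_0$, $t\om_0$, $t^2\om_0$. The conormal line to $B$ is spanned by $\om_0\,dt$.
\item[(b)] If $\om\in V$ and $f\in\C(t)$, and $\om\,df$ spans the conormal line to $B$, then $\om=(\alpha t+\beta)^2\om_0$ and $f$ is a fractional linear function of $t$ with denominator $\alpha t+\beta$. In particular $V=\langle\om,f\om,f^2\om\rangle$.
\end{enumerate}
\end{tm}

We begin with some standard deformation theory (cf.~[HM], [P]). Recall that if $D=x_1+\dots+x_s$ is reduced, the cotangent space to $\cm_{g,s}$ at $(X,x_1,\dots,x_s)$ is $H^0(2K+D)$.

\begin{lm}
\label{conormal}
\begin{enumerate}
\item[(a)] Suppose $D$ is the support of $\dv\om$. Then $q\in H^0(2K+D)$ annihilates the tangent space to the stratum of $\om$ if and only if $q/\om$ is the differential of a meromorphic function.
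\item[(b)] Let $A$ be an effective divisor supported on $D$, and suppose $f\in H^0(\oh(A))$ extends over a first-order deformation $\xi$ of the pointed curve. Then $\eta\,df$ annihilates $\xi$ for all $\eta\in H^0(K-A)$.
\end{enumerate}
\end{lm}

\begin{proof}
A class in $H^1(T_X(-D))$ is tangent to the stratum exactly when it is killed by the map to $H^1(K-\dv\om)$ induced by the Lie derivative $v\mapsto d(\om(v))$. Contraction with $\om$ identifies $T_X(-D)$ with $\oh(-\dv\om-D)$, and the Serre dual map is, up to sign,
$$
d:H^0(\oh(\dv\om))\to H^0(K+\dv\om+D).
$$
This gives (a). For (b), choose local lifts $v_\alpha$ of $\xi$ to the total space, tangent to the marked sections. The pairing of $\eta\,df$ with $\xi$ is the class in $H^1(K)$ of the cocycle $(v_\alpha f)\eta-(v_\beta f)\eta$. Each $(v_\alpha f)\eta$ is holomorphic, so this is a coboundary.
\end{proof}

The first step in the next proof bounds a family of curves on a surface by the sections of the normal sheaf modulo torsion. This method is due to E.~Arbarello and M.~Cornalba ([AC]); for curves with prescribed contact with a divisor, see [CH] Section 2 and [V] Section 2. In our situation the sections that arise are holomorphic differentials.

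\begin{proof}[Proof of Theorem \ref{count}]
The quadruples $(\om_1,f_1,\om_2,f_2)$ on curves of $B$ form a family of finite type. Stratify it so that the strata are smooth and the discrete invariants appearing below are constant on each. As $X$ is general, our quadruple lies on a stratum $S$ for which $S\to B$ is a submersion.

Let $v$ be a tangent vector to $S$, and let $\tilde v$ be a local lift to the universal curve, tangent to the poles of $f_1$ and $f_2$. By (\ref{relation}), the differential
$$
\theta_v=(\tilde vf_1)\,\om_1-(\tilde vf_2)\,\om_2
$$
does not depend on the lift. It is holomorphic, as the poles of $\tilde vf_i$ are no worse than those of $f_i$. Let $F$ be the equation of the image of $(f_1,f_2):X\to\proj^1\times\proj^1$. If $\theta_v=0$, then $(\tilde vf_1,\tilde vf_2)$ is proportional to $(df_1,df_2)$. Differentiating $F(f_1,f_2)=0$ then gives $(vF)(f_1,f_2)=0$, so $vF$ is a multiple of $F$. Hence the image curves move in a family of dimension at most $h^0(K)=g$. Since $g<3g-4$, the map $(f_1,f_2)$ is not birational onto its image.

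By Riemann-Hurwitz, covers of degree at least 2 of irrational curves depend on at most $2g-2<3g-4$ moduli. Thus $\C(f_1,f_2)=\C(t)$ for some $t$, and $\om_2/\om_1=df_1/df_2\in\C(t)$. The space $V$ consists of the sections of a line subbundle of $t_*K$ on $\proj^1$, so
$$
V=\{P(t)\,\om_0:\deg P\le a\}
$$
for some $\om_0$ and some $a\ge1$. Write $\om_i=P_i\om_0$ and $f_i=Q_i/P_i$, with $\deg Q_i\le a$. If $a=1$, then $P_i\,df_i/dt$ is a nonzero multiple of $1/P_i$, and (\ref{relation}) makes $P_1$ and $P_2$ proportional. So $a\ge2$.

The $a-1$ quadratic differentials $t^j\om_0\,dt$, $0\le j\le a-2$, are holomorphic. They are conormal to $B$ by Lemma \ref{conormal}(b), applied to $t$ and its polar divisor. Therefore $a=2$, which proves (a).

In (b), if $\om=P\om_0$ then $df/dt$ is a nonzero multiple of $1/P$. Thus $P$ has no simple root. As $\deg P\le 2$, the claims follow.
\end{proof}

We also need the local structure of $Z$.

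\begin{pr}
\label{smooth}
The space $Z$ is smooth and irreducible of dimension $3g-3$, and $\ch(\mu)$ is dense in it. The cover $\tilde Z$ on which the parts are ordered is also smooth. Near any point of $\tilde Z$, the relative positions of the parts lying at each zero of $\om$ form part of a system of coordinates.
\end{pr}

\begin{proof}
This is the usual breaking up of zeros ([HM], [KZ]); we recall why it works. Suppose $\om$ has zeros $y_1,\dots,y_s$ of orders $M_1,\dots,M_s$. Near $y_j$, the divisor of a nearby differential is given by a monic polynomial of degree $M_j$ in a local coordinate $w$, which we translate so that the roots sum to zero. The remaining coefficients define a map from a neighborhood in $\E$ to $\prod\C^{M_j-1}$.

The tangent space to $\E$ is the hypercohomology $\mathbb H^1$ of the complex $d:\oh(-\dv\om)\to K$. The cokernel sheaf of this complex is $\bigoplus_j(\C[w]/w^{M_j-1})\,dw$, and the derivative of our map is identified with the edge map to it. The kernel of the edge map is $H^1(X,\{y_j\};\C)$, so its rank is
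$$
(4g-3)-(2g+s-1)=\sum(M_j-1).
$$
Thus our map is a submersion. Locally $Z$ and $\tilde Z$ are obtained by pulling back along it the spaces of factorizations of the polynomials, which are affine spaces. This proves everything but irreducibility, which now follows from F1.
\end{proof}

Finally, we record equations for $Z$. The {\em Abel sum} of a holomorphic differential $\eta$ is the local function $\sum p_i\mapsto\sum\int^{p_i}\eta$ on the symmetric product $X^{(2g-2)}$.

\begin{lm}
\label{abel}
Suppose $\om,\eta_1,\dots,\eta_n$ is a basis of $H^0(K)$. Near $\dv\om$, the subscheme $|K|\subset X^{(2g-2)}$ is a level set of the Abel sums of $\eta_1,\dots,\eta_n$. The same holds in families.
\end{lm}

\begin{proof}
No nonzero combination of the $\eta_l$ vanishes on $\dv\om$, so the Abel sums have independent differentials. They are constant on $|K|$, which is smooth of codimension $n$.
\end{proof}

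\section{Identifying the ramified points}
\label{identify}

Branch components are of two kinds. A prime divisor in the complement of $\ch(\mu)$ is a {\em collision divisor}. By Proposition \ref{smooth}, exactly two parts coincide at its general point, and it maps finitely onto the closure of a component of a stratum with $g-2$ zeros. We say that a branch component is of {\em Type I} if it is a collision divisor, and of {\em Type II} otherwise.

Fix a general point $X$ of a prime divisor $B\subset\cm_g$, and a quadratic differential $q$ spanning the conormal line to $B$. Let $z$ be a ramified point over $X$, with differential $\om$, and let $D$ be the support of $\dv\om$. Then $q$ annihilates the tangent space to the stratum of $\om$. For Type I this is because that component of the stratum maps into $B$, and for Type II it is because the image of $d\pi$ is the tangent space to $B$. By Lemma \ref{conormal}(a),
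\begin{equation}
\label{primitive}
q=\om\,df
\end{equation}
for a nonconstant function $f$, unique up to an additive constant. As $q$ is holomorphic, $f\om$ is holomorphic and vanishes on $D$. Let $A$ be the polar divisor of $f$. Call $z$ {\em special} if $f^2\om$ is also holomorphic, that is, if $\dv\om\ge2A$.

\begin{tm}
\label{list}
\begin{enumerate}
\item[(a)] Let $z'$ be another ramified point over $X$, with data $\om'$, $f'$. If $\om'$ is not proportional to $\om$, then $z$ and $z'$ are both special, $f'$ is a fractional linear function of $f$, and $\om'=(\alpha f+\beta)^2\om$ for some constants $\alpha$, $\beta$.
\item[(b)] If $z$ is special of Type I, then $\dv\om=2A$.
\item[(c)] If $z$ is special of Type II, then $\dv\om=2A+y_1+y_2$ with $y_1\ne y_2$, and either
\begin{enumerate}
\item[(i)] $\mu=(3,2^{g-3},1)$, and $A$ is reduced and contains exactly one of $y_1$, $y_2$; or
\item[(ii)] $\mu=(4,2^{g-4},1,1)$, and $A$ has a double point and contains neither.
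\end{enumerate}
\end{enumerate}
\end{tm}

\begin{proof}
For (a), apply Theorem \ref{count} to $\om\,df=\om'\,df'$, using part (b) of that theorem on each side.

Now let $z$ be special, lying on the branch component $R$, and put $k=\deg A\le g-1$. Let $c$ be the codimension of $R$ in the stratum of $\om$, so $c=0$ for Type I and $c=1$ for Type II. Consider
$$
W=\{\eta\in H^0(K-A):\eta\,df/\om\text{ is exact}\}.
$$
The function $f$ deforms along $R$. By Lemma \ref{conormal}(b), $\eta\,df$ annihilates the tangent space to $R$ for every $\eta\in H^0(K-A)$. By Lemma \ref{conormal}(a), it annihilates the tangent space to the whole stratum exactly when $\eta\in W$. Hence
$$
\dim W\ge h^0(K-A)-c\ge g-k+1-c.
$$

On the other hand, suppose $\eta\in W$ is not proportional to $\om$, and write $\eta\,df=\om\,d\psi$. Since $\eta\,df$ has at most simple poles, $\psi\om$ is holomorphic, and so is $f\eta$. Theorem \ref{count} applies to $(\om,\psi,\eta,f)$. By (\ref{primitive}), the resulting space $V$ is $\langle\om,f\om,f^2\om\rangle$. It contains both $\eta$ and $f\eta$, so $\eta\in\langle\om,f\om\rangle$. Thus $\dim W\le2$, and
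$$
k\ge g-1-c.
$$

This proves (b). In (c), $\om$ has $g-1$ distinct zeros, not all double, so $k=g-1$ is impossible. Thus $k=g-2$ and $\dv\om=2A+y_1+y_2$. The divisor $A+y_1+y_2$ has degree $g$ and $g-1$ distinct points, so it has exactly one double point. If $y_1=y_2$ then $\mu=(2^{g-1})$, and the other possibilities are (i) and (ii).
\end{proof}

\section{Multiplicity for Type I branch components}
\label{secI}

Let $z^-\in Z$ be the point at which all the parts lie at $x^-\in X^-$ (see F2).

\begin{pr}
\label{multI}
\begin{enumerate}
\item[(a)] The map $\pi$ is finite at $z^-$, of local degree $n!/|\Aut\mu|$. For each pair of parts $u$, $v$, exactly one collision divisor $R_{u,v}$ on which parts of these sizes coincide passes through $z^-$. Its ramification index is 2 if $u\ne v$, and 1 if $u=v$. There is no other ramification near $z^-$.
\item[(b)] If $\mu=(3,2^{g-3},1)$, there is a further Type I component $R^+$, with $e(R^+)=3$. There is a point of $R^+\cap R_{3,2}\cap R_{2,1}$ at which $\pi$ is finite of local degree 8.
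\item[(c)] There are no other Type I branch components.
\end{enumerate}
\end{pr}

The rest of the section is devoted to the proof. If parts $m_i$ lie near a given point, at positions $x_i$ in a local coordinate, we write $p_l=\sum m_ix_i^l$.

\subsection{The odd subcanonical point}
By F2 there are differentials $\eta_1,\dots,\eta_n$ on $X^-$ vanishing to orders $0,\dots,n-1$ at $x^-$. By Lemma \ref{abel}, the fiber of $\tilde Z$ is cut out near $(x^-,\dots,x^-)$ by $n$ equations with leading terms $p_1,\dots,p_n$. These forms have no common zero but the origin: group together equal nonzero $x_i$, and use the Vandermonde determinant and the positivity of the $m_i$. Thus $\tilde Z\to\cm_g$ is finite of degree $n!$ at this point, and $\pi$ has local degree $n!/|\Aut\mu|$.

Extend the $\eta_l$ to nearby curves. The ramification divisor of $\tilde Z\to\cm_g$ is given by the Jacobian of the Abel sums, which is
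$$
\det\bigl(m_i\eta_l(x_i)\bigr)=(\text{unit})\cdot\prod_{i<j}(x_i-x_j).
$$
Each factor defines a smooth divisor in $\tilde Z$ (Proposition \ref{smooth}), along which the index is therefore 2. The map $\tilde Z\to Z$ has index 2 along $x_i=x_j$ if $m_i=m_j$, and index 1 otherwise. The divisors $x_i=x_j$ with given $m_i$ and $m_j$ are permuted transitively by $\Aut\mu$. This proves (a).

Now let $R$ be any collision divisor mapping onto a divisor of $\cm_g$. It maps onto the closure of a component of some $\ch(\nu)$, where $\nu$ has $g-2$ parts. This is not the hyperelliptic component of $\ch(3,3)$, as hyperelliptic curves have codimension 2 in $\cm_4$. The zero $x^-$ can be broken up according to any partition, and $X^-$ is not hyperelliptic. So by F1 the closure of our component contains $(X^-,(2g-2)x^-)$, unless it is the even component of $\ch(4,2^{g-3})$. In the first case $R$ contains $z^-$, which is the only point of $Z$ with that divisor, and $R$ is one of the $R_{u,v}$. In the second case, either $\mu=(4,2^{g-4},1,1)$ and the two parts 1 collide, or $\mu=(3,2^{g-3},1)$ and the parts 3 and 1 collide.

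\subsection{The even component}
The series $|(g-1)x^+|$ on $X^+$ is a pencil without base points. By semicontinuity and the invariance of parity, the same holds for $\theta=\frac12\dv\om$ whenever $\om$ is obtained by breaking up $x^+$ slightly into even zeros. In particular it holds at a general point of the even component of $\ch(4,2^{g-3})$. For such a $\theta$, Riemann-Roch gives $H^0(\theta+x)=H^0(\theta)$ for every point $x$.

Suppose first that $\mu=(4,2^{g-4},1,1)$, with the part 4 at $x$ and both parts 1 at $y$. The divisors $D_m$ are disjoint, so by Lemma \ref{abel}, $\pi$ is unramified provided $\sum D_m=\theta-x+y$ imposes independent conditions on $K$. It does, since
$$
h^0(\theta+x-y)=h^0(\theta-y)=1.
$$
So this case gives no branch component.

Suppose next that $\mu=(3,2^{g-3},1)$. There is exactly one collision divisor $R^+$ over the even component, since there is only one zero of order 4. Consider a point of $Z$ at which
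$$
\theta=kx+y_1+\dots+y_{n-k}
$$
is a pencil without base points, the $y_j$ carry parts 2, and $x$ carries the parts $(3,1)$ if $k=2$, or $(3,2,1)$ if $k=3$. The case $k=2$ includes the general point of $R^+$. Points with $k=3$ exist near $X^+$. They lie on $R^+$, and on collision divisors for the pairs $(3,2)$ and $(2,1)$.

The divisor $\theta-x$ imposes independent conditions on $K$. Hence we may complete $\om$ to a basis of $H^0(K)$ by
\begin{itemize}
\item differentials of orders $0,\dots,k-2$ at $x$, vanishing at all the $y_j$;
\item for each $j$, a differential of order at least $k-1$ at $x$, which is nonzero at $y_j$ and vanishes at the other $y_i$;
\item a differential vanishing on $\theta$, of order exactly $k$ at $x$.
\end{itemize}
Give weight 1 to the positions of the parts near $x$, and weight $k$ to the displacements $w_j$ of the $y_j$. Since $2k>k+1$, the Abel sums have leading terms
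$$
p_1,\ \dots,\ p_{k-1},\qquad w_j+c_jp_k,\qquad p_{k+1},
$$
up to nonzero factors, for some constants $c_j$.

These have no common zero but the origin. If $k=2$, then $p_1=0$ gives the positions $(1,-3)$ up to scale, where $p_3=-24$. If $k=3$, then $p_1=p_2=0$ gives $(1,-1+i,-1-2i)$ or its conjugate, where $p_4=-12\mp24i$. So $\pi$ is finite at our point, of local degree $(k-1)!\,(k+1)$. This is 3 for $k=2$ and 8 for $k=3$. By finiteness, the two other collision divisors through a point with $k=3$ map onto divisors, so they are $R_{3,2}$ and $R_{2,1}$. This proves (b) and (c). \qed

\section{Multiplicity for Type II branch components}
\label{secII}

\begin{pr}
\label{multII}
Let $R$ be a Type II branch component. Then $e(R)=2$, except possibly when its general point is as in Theorem \ref{list}(c)(i). In that case $e(R)\le3$.
\end{pr}

\begin{proof}
Let $z$ be a general point of $R$, and keep the notation of Section \ref{identify}, with $D=x_1+\dots+x_n$. In suitable coordinates at $z$, the map $\pi$ raises one coordinate $s$ to the power $e=e(R)$ and preserves the others, so $\Omega_{Z/\cm_g}\cong\oh_Z/(s^{e-1})$. By Lemma \ref{abel}, this sheaf is isomorphic to the cokernel of the evaluation map
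$$
\epsilon:\E/\langle\om\rangle\to\bigoplus_iK|_{x_i}.
$$
The sequence $0\to\oh\to\oh(D)\to\oh_D(D)\to0$ identifies the sections of $\oh(D)$, modulo constants, with the kernel of the transpose of $\epsilon$, after any base change.

Suppose $e\ge3$. Then $\coker\epsilon$ is free of rank one on the first-order neighborhood of $z$. So there is a nonconstant $\phi\in H^0(\oh(D))$ which extends to first order in every direction tangent to $Z$. Since $f\om$ vanishes on $D$, Lemma \ref{conormal}(b) shows that $f\om\,d\phi$ annihilates the tangent space to $\ch(\mu)$. By Lemma \ref{conormal}(a),
$$
f\om\,d\phi=\om\,d\psi
$$
for a function $\psi$, and $\psi\om$ is holomorphic because the left side has at most simple poles.

Apply Theorem \ref{count} to $(\om,\psi,f\om,\phi)$. The ratio $f$ of the two differentials lies in $\C(t)$, so $V=\langle\om,f\om,f^2\om\rangle$ and $z$ is special. Moreover $\phi\om\in V$, so $\phi$ is a nonconstant polynomial in $f$. As $\phi$ has simple poles, so does $f$. We are therefore in case (i) of Theorem \ref{list}(c).

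It remains to exclude $e\ge4$ in that case. Write $A=y_1+a_1+\dots+a_{g-3}$. Put $t=1/f$, which is a local coordinate at each point of $A$, and $\om_0=f^2\om$, whose divisor is $y_1+y_2$. If $e\ge4$, the fiber of $\pi$ contains a family of canonical divisors
$$
3x(\de)+2\sum a_j(\de)+y(\de)
$$
over $\C[\de]/(\de^4)$, specializing to $3y_1+2\sum a_j+y_2$, with nonzero tangent vector. The kernel of $d\pi$ is one-dimensional, and is given by the motion of $A$ in its pencil. So after scaling $\de$,
$$
t(x(\de))=\tfrac23\de+O(\de^2),\qquad t(a_j(\de))=\de+O(\de^2),\qquad y(\de)=y_2+O(\de^2).
$$

The divisor $2t^{-1}(\de)+y_1+y_2$ is also canonical. Compare the Abel sums of the two divisors for the holomorphic differential $\eta=(t-\de)\om_0$. Since $\eta$ vanishes on $t^{-1}(\de)$ and at $y_2$, the points near the $a_j$ and $y_2$ contribute $O(\de^4)$ to the difference. Near $y_1$ we may normalize $\om_0=(t+O(t^2))\,dt$, and the contribution is, modulo $\de^4$,
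$$
3\int_0^{2\de/3}(t-\de)\,t\,dt-2\int_0^{\de}(t-\de)\,t\,dt=-\frac{10}{27}\de^3+\frac13\de^3\ne0.
$$
This contradicts Abel's theorem.
\end{proof}

\section{The monodromy group}
\label{group}

The group $G_\mu$ is transitive, as $Z$ is irreducible. Say that two sheets are equivalent if they are equal or their transposition lies in $G_\mu$, and call the equivalence classes {\em blocks}. The group permutes the blocks transitively, so they have a common size $b$, which divides $N_\mu$. Theorem \ref{main} says that there is only one block.

Call a branch component {\em internal} if the sheets which come together at its general point lie in a single block.

\begin{pr}
\label{internal}
Every branch component is internal.
\end{pr}

If $\pi$ is finite at $z$, let $O_z$ be the set of sheets converging to $z$. The monodromy of the germ of $\pi$ at $z$ is transitive on $O_z$, because $Z$ is smooth. So the blocks cut $O_z$ into subsets of equal size $b_z$.

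\begin{lm}
\label{blocks}
\begin{enumerate}
\item[(a)] If $\pi$ is finite at $z$, and two distinct internal components pass through $z$, then $b_z\ge3$.
\item[(b)] Suppose that the local monodromy $\sigma$ around a divisor is a product of $r$ disjoint cycles of prime lengths, one of which is not contained in a block. Then $b\le r$.
\end{enumerate}
\end{lm}

\begin{proof}
In (a), clearly $b_z\ne1$. If $b_z=2$, exchanging the two sheets of each subset defines an involution away from a hypersurface. It extends to the smooth germ $(Z,z)$ by Riemann's theorem, and fixes both components pointwise. But the fixed locus of an involution of a smooth germ is smooth.

In (b), $\sigma$ moves some block. This block contains no fixed point of $\sigma$. If it contained two points of a cycle of prime length $p$, it would be preserved by $\sigma^p$ and by $\sigma^j$ for some $0<j<p$, and hence by $\sigma$.
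\end{proof}

\begin{proof}[Proof of Proposition \ref{internal}]
{\em The components $R_{u,v}$, $u\ne v$.} A general point of $R_{u,v}$ is not special. Otherwise Theorem \ref{list}(b) would give $h^0(\frac12\dv\om)\ge2$ along $R_{u,v}$, whereas $h^0((g-1)x^-)=1$. By Theorem \ref{list}(a), all the ramified points over a general point of $\pi(R_{u,v})$ therefore have the same differential $\om$. The orders of its zeros determine the pair $\{u,v\}$, so each such point is obtained by placing $u$ and $v$ at a zero of order $u+v$.

If $u+v$ is not a part of $\mu$, there is one such zero. The local monodromy is then a transposition, and $R_{u,v}$ is internal. This applies whenever $u$ or $v$ is the largest part $w$.

If $u+v$ is a part of $\mu$, then $u$, $v$, $w$ are distinct. Choose a point $z$ near $z^-$ at which three parts $u$, $v$, $w$ coincide and there is no other collision. Then $\pi$ is finite at $z$, and the internal components $R_{u,w}$ and $R_{v,w}$ pass through it, so $b_z\ge3$. At a general point of $R_{u,v}$ near $z$, the three parts account for two zeros of $\om$. Thus at most two points near $z$ have this differential, and the local monodromy moves at most four elements of $O_z$. It cannot then move a subset of size $b_z$ to a disjoint one. Hence $R_{u,v}$ is internal.

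The monodromy on $O_{z^-}$ is generated by loops around the local branch divisors, and by Proposition \ref{multI}(a) all of these preserve each block. As it is transitive, $O_{z^-}$ lies in one block, and
\begin{equation}
\label{size}
b\ge\frac{(g-1)!}{|\Aut\mu|}.
\end{equation}

{\em The component $R^+$.} At the point $z$ of Proposition \ref{multI}(b), we have $|O_z|=8$ and $b_z\ge3$. So at most two blocks meet $O_z$. A permutation of $O_z$ having a cycle of length 3 cannot exchange them, so $R^+$ is internal.

{\em Type II components.} If the general point $z$ of $R$ is not special, then it is the only ramified point in its fiber, by Theorem \ref{list}(a). The local monodromy is a transposition by Proposition \ref{multII}, and $R$ is internal.

Suppose $z$ is special. By Theorem \ref{list}, every ramified point in its fiber is special, with a function of degree $g-2$. It is thus of Type II, and its divisor is $2A'+y_1+y_2$ for some fiber $A'$ of $f$. All the indices are prime by Proposition \ref{multII}.

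In case (i), $A'$ must contain $y_1$ or $y_2$, so there are at most two ramified points. As $b\ge(g-1)(g-2)>2$ by (\ref{size}), Lemma \ref{blocks}(b) shows that $R$ is internal.

In case (ii), $A'$ must be nonreduced, so there are at most $4g-6$ ramified points by Riemann-Hurwitz. Here (\ref{size}) reads $b\ge\frac12(g-1)(g-2)(g-3)$, which exceeds $4g-6$ when $g\ge6$. When $g=4$ this case does not occur, since $X$ would be hyperelliptic.

There remains $g=5$ and $\mu=(4,2,1,1)$. Now $\pi(R)$ is the trigonal divisor, and $f$ has 14 simple branch points. They are permuted transitively as the cover varies: the cube of a half twist exchanges two branch points and fixes every sequence of transpositions in $S_3$. So all 14 corresponding points of $Z$ lie on $R$, and the local monodromy is a product of 14 transpositions. If $R$ were not internal, the 28 sheets that it moves would be a union of blocks exchanged in pairs, and $b$ would divide 14. Since $b\ge12$ by (\ref{size}), we would have $b=14$. But $N_\mu=1056$ by (\ref{dj}), which is not divisible by 14.
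\end{proof}

The last ingredient is topological. For $g\ge5$ it follows from much more general results of A.~Calderon and N.~Salter ([CS]). We give the short argument needed here, which like theirs realizes Dehn twists by shearing cylinders.

\begin{lm}
\label{onto}
The map $\pi_1(Z)\to\Mod_g$ is surjective.
\end{lm}

\begin{proof}
The intersection graph of the curves $c_0,\dots,c_{2g}$ of F3 is a tree. So the curves can be divided into horizontal and vertical ones, and oriented so that all intersections are positive. Their complement consists of two discs. Placing a unit square at each intersection point, we obtain a translation surface $(X,\om)$ on which each $c_i$ is the core of a cylinder.

One of the discs is the pair of pants bounded by $c_0$, $c_1$, $c_3$, cut along an arc of $c_2$ and an arc of $c_4$. It has eight corners, so it gives a cone angle of $4\pi$, that is, a simple zero. Hence $\om$ has zeros of orders $(2g-3,1)$. Shearing the cylinder of $c_i$ through a full turn gives a loop in $\ch(2g-3,1)$ whose image in $\Mod_g$ is the twist about $c_i$. Finally, $\ch(2g-3,1)$ maps to $Z$ over $\cm_g$: put one part 1 at the simple zero, and all other parts at the other zero.
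\end{proof}

We can now prove the result stated in Section \ref{background}.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em If $\mu\ne(2^{g-1})$, then $G_\mu$ is the symmetric group on $N_\mu$ letters.}

\begin{proof}
The kernel of the surjection $\pi_1(U)\to\Mod_g$ is normally generated by small loops around divisors. By Proposition \ref{internal} these preserve every block, so the transitive action on the set of blocks factors through $\Mod_g$.

The stabilizer of a sheet in $\pi_1(U)$ is $\pi_1(\pi^{-1}U)$. It surjects onto $\pi_1(Z)$ because $Z$ is smooth, and so onto $\Mod_g$ by Lemma \ref{onto}. Therefore $\Mod_g$ fixes the block containing that sheet. There is thus a single block, and $G_\mu$ contains every transposition.
\end{proof}

\end{document}
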